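# Gonality and Clifford index of subcanonical curves via Bézout's theorem

Claude

*Autonomous unpublished manuscript*

## Introduction

For a smooth projective curve $C$, let $Gon(C)$ be the least degree of a non-constant rational function on $C$. For a line bundle $A$, put $Cliff(A)=\deg A-2h^0(A)+2$, and say that $A$ *contributes* if $h^0(A)\geq 2$ and $h^1(A)\geq 2$. The Clifford index $Cliff(C)$ is the least value of $Cliff(A)$ over the contributing bundles. Those which attain it are said to *compute* it.

Suppose that $C\subset{\bf P}^3$ has degree $d$, and let $l$ be the largest length of the intersection of $C$ with a line. Projecting from such a line gives $Gon(C)\leq d-l$. Basili [B] showed that equality holds for complete intersections, and found their Clifford index. Ellia and Franco [EF, Theorem 1.11] extended this to zero loci of sections of high twists of a rank two bundle. In the first section we give an elementary proof of their theorem, in the following form (see Theorem 1.8).

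**Theorem.** *Fix a rank two vector bundle $E$ on ${\bf P}^3$. For $t\gg0$, every smooth curve $C$ which is the zero scheme of a section of $E(t)$ satisfies*
$$Gon(C)=d-l,\qquad Cliff(C)=\min\{d-6,\ d-l-2\}.$$
*The difference $Gon(C)-Cliff(C)$ is $2$ or $3$, and each of the following statements implies the other two:*

1) $Cliff(C)=Gon(C)-3$;
2) *$Cliff(C)=Cliff({\cal O}_C(1))=d-6$, and only ${\cal O}_C(1)$ and $\omega_C(-1)$ compute $Cliff(C)$;*
3) *$l=3$, that is, no line is four-secant to $C$.*

The uniqueness clause in 2) is not printed in [EF], but it cannot be omitted. In section 2 we check that the general $C$ has $l=4$. Such a curve has $Cliff(C)=d-6$ and satisfies neither 1) nor 3). Apart from this correction, the theorem contains everything asserted in [EF, Theorem 1.11]. It does not need their assumption that $C$ is not bielliptic.

The proof in [EF] puts $C$ on a surface whose Picard group is known from Lopez's Noether–Lefschetz theorem. It builds a bundle there by Tyurin's method and applies Bogomolov's instability theorem. For the Clifford index it also needs results of Coppens and Martens [CM]. The later work on projectively normal curves [HS] and on complete intersections [HLU] likewise combines Bogomolov's theorem with Noether–Lefschetz theory. Instability is also behind the lower bounds for the gonality in [La] and [P].

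We use none of these results. Our tools are Serre's vanishing and duality theorems, Riemann–Roch and Bézout. The degree of $C$ is about $t^2$, so a divisor of degree at most $3d$ lies on a surface of degree $O(t^{2/3})$. This is much smaller than the degree, about $t$, of the equations of $C$. A pencil of such divisors is therefore cut out by surfaces of low degree, and Bézout's theorem shows that few base points lie on $C$. For the pencils which matter, this forces the surfaces to be planes.

The two devices involved have precedents. Lifting a pencil by a dimension count is the method of Coppens and Kato [CK] for curves with a plane model (see also [G]), and Lemma 1.3 is a version of it in space. Lemma 1.6 is Castelnuovo's base point free pencil trick, whose use for comparing Clifford indices is standard (see for instance [ELMS]).

## 1. Pencils, gonality and Clifford index

In this section the ground field is algebraically closed, of any characteristic, and $C\subset{\bf P}^3$ is a smooth connected curve of degree $d$ and genus $g$.

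**Definition 1.1.** *For a line $L\subset{\bf P}^3$ we put $A_L:={\cal O}_C(1)(-C\cap L)$, where the scheme $C\cap L$, possibly empty, is viewed as a divisor on $C$.*

**Notation.** *Up to and including Theorem 1.7 we assume that there are integers $a\geq2$ and $f$ such that:*

a) *the restriction $H^0({\cal O}_{{\bf P}^3}(k))\to H^0({\cal O}_C(k))$ is bijective for $k\leq a$;*

b) *${\cal I}_C(f)$ is globally generated;*

c) *$8af\leq d$ and $3d<\binom{a+3}{3}$.*

**Remarks 1.2.** (i) By a) and b) we have $f>a$. Hence $d\geq48$ by c).

(ii) Let $k=\deg(C\cap L)$. By a), the sections of $A_L$ are the linear forms vanishing on $C\cap L$. So $h^0(A_L)$ is $4$, $3$ or $2$ according as $k=0$, $k=1$ or $k\geq2$. Correspondingly,
$$Cliff(A_L)=d-6,\qquad d-5,\qquad d-k-2.$$

(iii) Every $A_L$ contributes. Indeed $h^0({\cal O}_C(1))=4$ and $h^0({\cal O}_C(2))=10$, so Riemann–Roch gives
$$h^1(A_L)\geq h^1({\cal O}_C(1))=h^1({\cal O}_C(2))+d-6\geq d-6.$$
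In particular $Cliff(C)\leq d-6$.

We first lift pencils from $C$ to ${\bf P}^3$.

**Lemma 1.3.** *Let $A$ be a globally generated line bundle with $0<\deg A\leq3d$. There are coprime forms $P,Q$ of the same degree $b$, with $1\leq b\leq a$, such that the scheme $Z:=C\cap\{P=Q=0\}$ is finite and*
$$A\simeq{\cal O}_C(b)(-Z),\qquad \deg Z\leq b^2f.$$

**Proof.** Choose sections $\sigma,\tau$ of $A$ without common zeros. Since $\deg A<\binom{a+3}{3}$, some non-zero form $P_0$ of degree $a$ vanishes on the zero scheme of $\sigma$. Then $P_0\tau/\sigma$ is a regular section of ${\cal O}_C(a)$. By a), this section is the restriction of a form $Q_0$, and $P_0$ does not vanish identically on $C$.

Divide $P_0$ and $Q_0$ by their greatest common divisor. We get coprime forms $P,Q$ of some degree $b\leq a$, with $P|_C\neq0$ and $Q/P=\tau/\sigma$ on $C$. This function is not constant, so $b\geq1$.

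The section $v:=P/\sigma=Q/\tau$ of ${\cal O}_C(b)\otimes A^{-1}$ is regular, because $\sigma$ and $\tau$ have no common zero. For the same reason, $P=v\sigma$ and $Q=v\tau$ together define the same subscheme of $C$ as $v$. So $Z$ is the divisor of $v$, and $A\simeq{\cal O}_C(b)(-Z)$.

Finally, $B:=\{P=Q=0\}$ is a complete intersection curve of degree $b^2$, and $C$ is not one of its components. By b), a general surface $F$ of degree $f$ through $C$ contains no component of $B$. Since $Z$ is a subscheme of $B\cap F$, Bézout's theorem gives $\deg Z\leq b^2f$. ∎

**Theorem 1.4.** *Let $A$ be a globally generated line bundle with $0<\deg A\leq3d$ and $Cliff(A)\leq d$. Then $A\simeq A_L$ for some line $L$.*

**Proof.** Apply Lemma 1.3 and suppose that $b\geq2$. By a),
$$2h^0(A)\leq2h^0({\cal O}_C(b))=\frac{(b+1)(b+2)(b+3)}{3}\leq3b^3\leq3b^2f.$$
We also have $\deg A\geq bd-b^2f$ and $4bf\leq4af\leq d/2$. Therefore
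$$Cliff(A)>bd-4b^2f=b(d-4bf)\geq\frac{bd}{2}\geq d,$$
against the hypothesis. So $b=1$, and we take $L=\{P=Q=0\}$. ∎

**Corollary 1.5.** $Gon(C)=d-l$.

**Proof.** Let $A$ be the pull-back of ${\cal O}_{{\bf P}^1}(1)$ under a map of degree $Gon(C)$. Then $Cliff(A)\leq\deg A\leq d-l$. By Theorem 1.4, $A\simeq A_L$ for some $L$, and so $\deg A\geq d-l$. ∎

To apply Theorem 1.4 to the Clifford index we need a way to lower the degree of a bundle computing it.

**Lemma 1.6.** *If $A$ computes $Cliff(C)$, $\deg A\leq g-1$ and $h^0(A)\geq d+2$, then $A(-1)$ also computes $Cliff(C)$.*

**Proof.** By Riemann–Roch, $h^1(A)\geq h^0(A)\geq d+2$. Twisting by ${\cal O}_C(\pm1)$ changes $h^0$ and $h^1$ by at most $d$, so $A(-1)$ and $A(1)$ both contribute. Two linear forms without common zeros on $C$ give an exact sequence
$$0\to A(-1)\to A\oplus A\to A(1)\to0.$$
Hence $2h^0(A)\leq h^0(A(-1))+h^0(A(1))$, which means that
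$$Cliff(A(-1))+Cliff(A(1))\leq2\,Cliff(A)=2\,Cliff(C).$$
Each term on the left is at least $Cliff(C)$, so both are equal to it. ∎

**Theorem 1.7.** *Every line bundle of degree at most $g-1$ which computes $Cliff(C)$ is of the form $A_L$. Consequently $Cliff(C)=\min\{d-6,\ d-l-2\}$.*

**Proof.** Suppose the first assertion fails, and let $A$ be a counterexample of least degree.

If $h^0(A)\geq d+2$, then Lemma 1.6 and minimality give $A(-1)\simeq A_L$ for some $L$. But then $h^0(A)\leq h^0({\cal O}_C(2))=10<d+2$. So $h^0(A)\leq d+1$, and
$$\deg A=Cliff(C)+2h^0(A)-2\leq(d-6)+2d<3d.$$
Moreover $A$ is globally generated, since removing a base point would give a contributing bundle of smaller Clifford index. Theorem 1.4 now shows that $A$ is of the form $A_L$, a contradiction.

By Serre duality and Riemann–Roch, a bundle $A$ computes $Cliff(C)$ exactly when $\omega_C\otimes A^{-1}$ does, and one of the two has degree at most $g-1$. Since every $A_L$ contributes, $Cliff(C)=\min_L Cliff(A_L)$. Remark 1.2 (ii) gives the value of this minimum. ∎

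**Theorem 1.8.** *Fix a rank two vector bundle $E$ on ${\bf P}^3$. There is an integer $t_0$, depending only on $E$, with the following property. If $t\geq t_0$ and the smooth curve $C$ is the zero scheme of a section of $E(t)$, then*
$$Gon(C)=d-l,\qquad Cliff(C)=\min\{d-6,\ d-l-2\}.$$
*Furthermore $Gon(C)-Cliff(C)\in\{2,3\}$, and statements 1), 2), 3) of the Introduction are equivalent.*

**Proof.** Let $c_1,c_2$ be the Chern classes of $E$. Then $d=t^2+c_1t+c_2$ and $\omega_C\simeq{\cal O}_C(2t+c_1-4)$. For every $k$ we have the Koszul sequence
$$0\to{\cal O}_{{\bf P}^3}(k-2t-c_1)\to E(k-t-c_1)\to{\cal I}_C(k)\to0.$$
By Serre's theorems we can fix $m$ such that $E(m-c_1)$ is globally generated and
$$H^0(E(j-c_1))=H^1(E(j-c_1))=0\quad\text{for } j\leq-m.$$
We check our assumptions for $a=\lfloor t/9\rfloor$, $f=t+m$ and $t$ large.

a) Line bundles on ${\bf P}^3$ have no $H^1$ or $H^2$. So the sequence gives $H^0({\cal I}_C(k))=H^1({\cal I}_C(k))=0$ for $k\leq t-m$, and hence for $k\leq a$. The case $k=0$ shows that $C$ is connected.

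b) The sheaf ${\cal I}_C(f)$ is a quotient of $E(m-c_1)$.

c) We have $8af=\frac89t^2+O(t)$ and $d=t^2+O(t)$, while $\binom{a+3}{3}$ grows like a positive multiple of $t^3$.

The two formulas now follow from Corollary 1.5 and Theorem 1.7.

Next we show that $l\geq3$. Otherwise every divisor of degree three on $C$ spans a plane, so projection from a point of $C$ embeds $C$ as a plane curve of degree $d-1$. This gives
$$(d-1)(d-4)=2g-2=(2t+c_1-4)d.$$
Thus $d$ divides $4$, which is impossible.

If $l=3$, then $Cliff(C)=d-6=Gon(C)-3$. By Remark 1.2 (ii), the only $A_L$ with this Clifford index is ${\cal O}_C(1)$. By Theorem 1.7 and duality, only ${\cal O}_C(1)$ and $\omega_C(-1)$ compute $Cliff(C)$. So 1), 2) and 3) all hold.

If $l\geq4$, then $Cliff(C)=d-l-2=Gon(C)-2$, and it is computed by $A_L$ for an $l$-secant line $L$. This bundle has $h^0=2$, so by Remarks 1.2 it is neither ${\cal O}_C(1)$ nor $\omega_C(-1)$. So 1), 2) and 3) all fail. ∎

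**Examples.**

i) For the trivial bundle, condition c) requires $t$ of the order of $10^4$. So this argument does not recover the small explicit values of $t$ obtained for particular bundles in [B] and in the examples of [EF].

ii) Corollary 1.5 and Theorem 1.7 do not require $C$ to be subcanonical. Fix an integer $\lambda\geq1$. Let $C$ be smooth and projectively normal, let $s$ be the least degree of a surface containing it, and suppose that ${\cal I}_C(\lambda s)$ is globally generated. Then
$$\binom{s+1}{2}=h^0({\cal O}_C(s-1))-h^0({\cal O}_C(s-2))\leq d\leq\lambda^2s^2.$$
So a), b), c) hold with $f=\lambda s$ and $a=\lfloor s/(16\lambda)\rfloor$ once $s$ is large in terms of $\lambda$, and then $Gon(C)=d-l$. Peskine asked whether this equality holds for all projectively normal curves. It is proved in [HS], with a few exceptions, for those which are general in their Hilbert scheme.

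## 2. Four-secant lines

Here we justify the correction made to condition 2). Nothing in this section is used in the proof of Theorem 1.8. We work over ${\bf C}$ and use the following consequence of Cayley's formula: *every smooth irreducible curve of degree at least $10$ in ${\bf P}^3$ has $l\geq4$* ([HS], Proposition 4.1 of the arXiv version).

**Proposition 2.1.** *Let $E$ be a rank two vector bundle on ${\bf P}^3$. For $t\gg0$, the zero scheme of a general section of $E(t)$ is a smooth curve with $l=4$.*

**Proof.** Take $t\geq t_0$ such that $E(t-4)$ is globally generated and $c_2(E(t))\geq10$. By Bertini's theorem a general section of $E(t)$ vanishes on a smooth curve. This curve is connected, as we saw in the proof of Theorem 1.8, so $l\geq4$.

Let $W$ be a subscheme of length five of a line. Forms of degree four restrict onto $H^0({\cal O}_W(4))$, and $E(t-4)$ is globally generated. Hence $H^0(E(t))\to H^0(E(t)|_W)$ is onto, and the sections vanishing on $W$ form a subspace of codimension ten. The schemes $W$ depend on $4+5=9$ parameters, so a general section vanishes on none of them. Thus $l\leq4$. ∎

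**Remarks 2.2.** (i) By Theorem 1.8, the equality $Cliff(C)=Cliff({\cal O}_C(1))=d-6$ on its own is equivalent to $l\leq4$. The curves of Proposition 2.1 satisfy it, have a four-secant line, and have $Cliff(C)=Gon(C)-2$. They are not bielliptic, since their gonality $d-4$ exceeds $4$. So without the uniqueness clause, 2) implies neither 1) nor 3).

(ii) The fact quoted from [HS] applies to every complex curve in Theorem 1.8. For these curves the alternative which occurs is therefore always $Cliff(C)=Gon(C)-2$.
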